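\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem,mathrsfs,mathtools}
\allowdisplaybreaks
\newcommand{\Agp}{\mathrm{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ngp}{\mathrm{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scr}{\mathscr{S}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Test Vectors via Shifts of Principal Series]{Test Vectors for Archimedean Rankin--Selberg Integrals via Shifts of Principal Series}
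\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Humphries and Jo on weak test vectors for archimedean $\GL_n \times \GL_n$ Rankin--Selberg integrals. An integration by parts in the Jacquet integral shows that the spherical Whittaker function with the same $L$-function as a generic representation $\pi$ is a finite sum of Whittaker functions of $\pi$ times polynomials in the last row. The theorem follows by averaging over the maximal compact subgroup and applying Stade's formula, whose proof we include. The argument uses neither archimedean newform theory nor the Whittaker--Plancherel theorem; we check afterwards that the test vectors it produces are the newforms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak Test Vectors for Rankin--Selberg Integrals}

Let $F$ be $\R$ or $\CC$, and let $\pi$ and $\sigma$ be generic irreducible Casselman--Wallach representations of $\GL_n(F)$. Whittaker functions $W_{\pi} \in \WW(\pi,\psi)$ and $W_{\sigma} \in \WW(\sigma,\overline{\psi})$ and a Schwartz function $\Phi \in \Scr(F^n)$ determine the Rankin--Selberg integral
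\[\Psi(s,W_{\pi},W_{\sigma},\Phi) \coloneqq \int\limits_{\Ngp_n(F) \backslash \GL_n(F)} W_{\pi}(g) W_{\sigma}(g) \Phi(e_n g) \left|\det g\right|^s \, dg,\]
where $e_n = (0,\ldots,0,1)$. It is absolutely convergent in a right half-plane and continues to an entire multiple of $L(s,\pi \times \sigma)$ \cite{Jac09}. For applications, one wants a single triple $(W_{\pi},W_{\sigma},\Phi)$ for which this multiple is known exactly.

Write $L(s,\pi) = \prod_{i = 1}^{n} \zeta_F(s + \alpha_i)$ and $L(s,\sigma) = \prod_{j = 1}^{n} \zeta_F(s + \beta_j)$, and let $\pi_{\ur}$ and $\sigma_{\ur}$ be spherical principal series representations with parameters $\alpha$ and $\beta$. The na\"{i}ve Rankin--Selberg $L$-function is
\[L(s,\pi_{\ur} \times \sigma_{\ur}) = \prod_{i = 1}^{n} \prod_{j = 1}^{n} \zeta_F(s + \alpha_i + \beta_j),\]
and a triple at which $\Psi$ equals this function is called a \emph{weak test vector}. Our aim is a simpler proof of the following result.

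\begin{theorem}[{Humphries--Jo \cite[Theorem 1.1]{HJ24}}]
\label{thm:main}
For all generic irreducible Casselman--Wallach representations $\pi$ and $\sigma$ of $\GL_n(F)$, there are $W_{\pi} \in \WW(\pi,\psi)$, $W_{\sigma} \in \WW(\sigma,\overline{\psi})$, and $\Phi \in \Scr(F^n)$ such that
\[\Psi(s,W_{\pi},W_{\sigma},\Phi) = L(s,\pi_{\ur} \times \sigma_{\ur}).\]
\end{theorem}

The triple is specified in Theorem \ref{thm:precise}. In Section \ref{sect:newforms}, we also recover the refinements in \cite[Theorem 5.6]{HJ24}: the Whittaker functions are newforms, and $\pi$ and $\sigma$ may be reducible induced representations of Langlands type. We do not treat the other period integrals studied in \cite{HJ24}.

\subsection{Comparisons with Earlier Work}

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{HJ24}. It reduces the theorem to the spherical case, which is Stade's formula \cite{Sta02}, by means of the following:
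\begin{itemize}[leftmargin=*]
\item The theorem of Humphries that the archimedean newform is a test vector for $\GL_n \times \GL_{n - 1}$ integrals against spherical representations \cite[Theorem 4.17]{Hum25}. Most of the work lies here. It requires explicit formul\ae{} for the newform in the induced model, and convolution and propagation formul\ae{} for ramified Whittaker functions \cite[\S\S 7--10]{Hum25}.
\item The Whittaker--Plancherel theorem, which turns that result into a pointwise identity of Whittaker functions on $\GL_{n - 1}(F)$.
\item The addition theorem for spherical harmonics.
\end{itemize}

We make the same reduction without any of these. If $W_{\alpha}$ is the spherical Whittaker function with parameter $\alpha$, we show directly that
\begin{equation}
\label{eqn:idea}
W_{\alpha}(g) = \sum_{\ell} W_{\ell}(g) P_{\ell}(e_n g)
\end{equation}
for finitely many $W_{\ell} \in \WW(\pi,\psi)$ and homogeneous polynomials $P_{\ell}$. The reason is Lemma \ref{lem:shift}: multiplying one inducing character of a principal series by $z$ or $\overline{z}$ costs one linear factor in $e_n g$. No ramified Whittaker function is ever computed. Beyond basic properties of parabolic induction, the inputs are the classification of generic representations, the structure of the principal series of $\GL_2(F)$, and the existence and uniqueness of the Jacquet functional.

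Several of the ideas that we use come from elsewhere:
\begin{itemize}[leftmargin=*]
\item The plan of reducing to the spherical case and the choice of $\Phi$ as a reproducing kernel times a Gaussian are those of Humphries and Jo \cite{HJ24}.
\item Lemma \ref{lem:shift} is an instance of tensoring with a finite-dimensional representation, as in the Jantzen--Zuckerman translation principle \cite{Zuc77}. This technique was applied to Whittaker functionals by Kostant \cite{Kos78} and Wallach \cite[Chapter 15]{Wal92}, and to Rankin--Selberg integrals of cohomological representations in, for example, \cite{LLS24,JLS24}. We have not found Lemma \ref{lem:shift}, or this use of it, in the literature.
\item Section \ref{sect:spherical} contains nothing new. It proves Stade's formula, which \cite{HJ24} quotes, from the recursion of Givental \cite{Giv97} and the Baxter operator of Gerasimov, Lebedev, and Oblezin \cite{GLO08}, using the Godement sections of Jacquet \cite[\S 7]{Jac09}. See also \cite{IS13,IM22,Hum25}.
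\end{itemize}

\section{Preliminaries}

\subsection{Groups and Measures}

Our normalisations agree with \cite{HJ24}. Let $\|\cdot\|$ be the usual modulus on $\CC$, and put $d_F \coloneqq [F : \R]$, $|x| \coloneqq \|x\|^{d_F}$, and $\psi(x) \coloneqq \exp(2\pi \sqrt{-1} \Tr_{F/\R} x)$. Let $\zeta_{\R}(s) \coloneqq \pi^{-s/2} \Gamma(s/2)$ and $\zeta_{\CC}(s) \coloneqq 2 (2\pi)^{-s} \Gamma(s)$. The measure $dx$ on $F$ is self-dual for $\psi$, and $d^{\times}x \coloneqq \zeta_F(1) |x|^{-1} \, dx$. For a matrix $x$ of any size, we set
\[\gamma(x) \coloneqq \exp\Bigl(-d_F \pi \sum_{i,j} \|x_{ij}\|^2\Bigr).\]
This Gaussian is its own Fourier transform, and $\int_{F^{\times}} \gamma(x) |x|^s \, d^{\times}x = \zeta_F(s)$ for $\Re(s) > 0$.

We write $G_n \coloneqq \GL_n(F)$ and abbreviate $\left|\det g\right|$ to $|g|$. Let $\Ngp_n$ and $\Agp_n$ be the upper unitriangular and diagonal subgroups, let $K_n$ be $\mathrm{O}(n)$ or $\mathrm{U}(n)$, and let $w_n$ be the antidiagonal permutation matrix. We put $\psi_n(u) \coloneqq \psi(u_{1,2} + \cdots + u_{n - 1,n})$ and $\delta_n(a) \coloneqq \prod_{j} |a_j|^{n + 1 - 2j}$. In Iwasawa coordinates $g = uak$, we take $dg = \delta_n^{-1}(a) \, du \, d^{\times}a \, dk$, where $du$ and $d^{\times}a$ are product measures and $K_n$ has volume $1$. Omitting $du$ gives the measure on $\Ngp_n \backslash G_n$. Everything that we prove for $\psi$ holds equally for $\overline{\psi}$.

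\subsection{Representations of $\GL_n(F)$}

\subsubsection{Isobaric Sums}

We write $\pi_1 \boxplus \cdots \boxplus \pi_r$ for normalised smooth induction from an upper parabolic subgroup; this operation is exact and associative. The essentially square-integrable representations are listed below, with $t \in \CC$ and with $D_{\kappa}$ the discrete series representation of weight $\kappa$. To each we attach an integer $p$, the number $\nu \coloneqq t + p/2$, and a character $\eta$ of $F^{\times}$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c}
F & \text{representation} & p & L\text{-function} & \eta(z) \\ \hline
\CC & e^{\sqrt{-1} \kappa \arg} |\cdot|^t, \ \kappa \in \Z & \|\kappa\| & \zeta_{\CC}(s + \nu) & \overline{z}^{\kappa} \ (\kappa \geq 0), \ z^{-\kappa} \ (\kappa < 0) \\
\R & \sgn^{\kappa} |\cdot|^t, \ \kappa \in \{0,1\} & 0 & \zeta_{\R}(s + \nu + \kappa) & z^{\kappa} \\
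\R & D_{\kappa} \otimes \left|\det\right|^t, \ \kappa \geq 2 & \kappa - 1 & \zeta_{\R}(s + \nu + 1) \zeta_{\R}(s + \nu) & z^{\kappa}
\end{array}\]
For a sum $\pi = \pi_1 \boxplus \cdots \boxplus \pi_r$ of these, we have $L(s,\pi) = \prod_j L(s,\pi_j)$, and we put $\eta_{\pi} \coloneqq \prod_j \eta_j$. We call such a sum an \emph{ordered isobaric sum} if
\[\Re(\nu_1) \geq \cdots \geq \Re(\nu_r).\]

A generic irreducible Casselman--Wallach representation is isomorphic to an isobaric sum of essentially square-integrable representations (\cite{Vog78}; see \cite[\S 2]{Jac09}), and permuting the summands of an irreducible isobaric sum does not change its isomorphism class \cite[\S 2]{SV80}. \emph{It is therefore enough to prove Theorem \ref{thm:main} for ordered isobaric sums.}

We need two facts about $\GL_2(\R)$ \cite[Theorem 5.11]{JL70}. There is a surjection
\begin{equation}
\label{eqn:quotient}
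\sgn^{\kappa} |\cdot|^{t - \frac{\kappa - 1}{2}} \boxplus |\cdot|^{t + \frac{\kappa - 1}{2}} \twoheadrightarrow D_{\kappa} \otimes \left|\det\right|^t,
\end{equation}
and for characters $\chi_1$ and $\chi_2$ of $\R^{\times}$,
\begin{equation}
\label{eqn:swap}
\chi_1 \boxplus \chi_2 \cong \chi_2 \boxplus \chi_1 \quad \text{if $\|\chi_1\| = \|\chi_2\|$.}
\end{equation}

\subsubsection{Whittaker Models and Jacquet Integrals}
\label{sect:Jacquet}

A Whittaker functional on $(\pi,V_{\pi})$ is a continuous linear form $\Lambda$ with $\Lambda \circ \pi(u) = \psi_n(u) \Lambda$ for $u \in \Ngp_n$. On an isobaric sum of essentially square-integrable representations, these forms make up a line \cite[\S 2]{Jac09}. Fixing $\Lambda \neq 0$, we let $\WW(\pi,\psi)$ be the space of functions $g \mapsto \Lambda(\pi(g) v)$ with $v \in V_{\pi}$. If one such sum is a quotient of another, then $\Lambda$ pulls back to a nonzero Whittaker functional, and so the two sums have the same space of Whittaker functions.

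For characters $\chi = (\chi_1,\ldots,\chi_n)$ of $F^{\times}$, the principal series $I(\chi) \coloneqq \chi_1 \boxplus \cdots \boxplus \chi_n$ consists of the smooth functions on $G_n$ with $f(uag) = \delta_n^{1/2}(a) \prod_j \chi_j(a_j) f(g)$. We write $\WW(\chi) \coloneqq \WW(I(\chi),\psi)$. For a function $\varphi$ on $G_n$, put
\[J\varphi(g) \coloneqq \int_{\Ngp_n} \varphi(w_n u g) \overline{\psi_n}(u) \, du.\]
Let $\|\chi_j\| = |\cdot|^{r_j}$ and $f \in I(\chi)$. The Jacquet integral $W_f \coloneqq Jf$ converges absolutely if $r_1 > \cdots > r_n$. If each $\chi_j$ is twisted by $|\cdot|^{s_j}$ while $f|_{K_n}$ is held fixed, then $W_f(g)$ continues to an entire function of $(s_1,\ldots,s_n)$. For every $\chi$, the resulting form $f \mapsto W_f(1_n)$ is a nonzero Whittaker functional \cite[Theorem 15.4.1]{Wal92}, so that $\WW(\chi) = \{W_f : f \in I(\chi)\}$.

\section{Shifts of Principal Series}

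A \emph{monomial} is a character $\eta(z) = z^{m_1} \overline{z}^{m_2}$ of $F^{\times}$ with $m_1,m_2$ nonnegative integers. Let $\PP_{\eta}$ be the finite-dimensional space of polynomial functions $P$ of $x \in F^n$ and $\overline{x}$ for which $P(zx) = \eta(z) P(x)$. For a space $\WW$ of functions on $G_n$, let $\WW \cdot \PP_{\eta}$ be the span of the functions $g \mapsto W(g) P(e_n g)$ with $W \in \WW$ and $P \in \PP_{\eta}$.

\begin{lemma}
\label{lem:shift}
For all characters $\chi_1,\ldots,\chi_n$ and all monomials $\eta_1,\ldots,\eta_n$,
\[\WW(\chi_1 \eta_1,\ldots,\chi_n \eta_n) \subset \WW(\chi_1,\ldots,\chi_n) \cdot \PP_{\eta_1 \cdots \eta_n}.\]
\end{lemma}

\begin{proof}
By iteration, it suffices to consider the tuple $\chi'$ obtained from $\chi$ by multiplying a single $\chi_j$ by $z$ or by $\overline{z}$. We treat $z$, using holomorphic derivatives if $F = \CC$. For $\overline{z}$, replace the matrix entries and the derivatives below by their conjugates. Given $f \in I(\chi')$, we must find $f_1',\ldots,f_n' \in I(\chi)$ with
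\begin{equation}
\label{eqn:goal}
W_f(g) = \sum_{\ell = 1}^{n} g_{n\ell} W_{f_{\ell}'}(g).
\end{equation}

For a column vector $\ff = (f_{\ell}) \in I(\chi)^n$, let $[\ff]_i(g) \coloneqq \sum_{\ell} g_{i\ell} f_{\ell}(g)$ be the $i$-th entry of $g \ff(g)$. The first row of $w_n u g$ is $e_n g$, so the right-hand side of \eqref{eqn:goal} is $J[\ff']_1$ when the Jacquet integrals converge. On the other hand, $f = [\ff]_j$ for some $\ff$. Indeed, the functions $f_{\ell}(k) \coloneqq (k^{-1})_{\ell j} f(k)$ on $K_n$ transform on the left by $\chi$ under $\Agp_n \cap K_n$, and so extend to elements of $I(\chi)$; the functions $[\ff]_j$ and $f$ then both take the value $a_j \chi(a) \delta_n^{1/2}(a) f(k)$ at $uak$. Our task is thus to lower the index from $j$ to $1$.

Let $E_{mi}$ be the matrix units. The derivatives at $t = 0$ of left translation by $1_n + tE_{mi}$ and of right translation by $1_n + tE_{q\ell}$ are
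\[L_{mi} = \sum_{\ell} g_{i\ell} \frac{\partial}{\partial g_{m\ell}}, \qquad R_{q\ell} = \sum_{m} g_{mq} \frac{\partial}{\partial g_{m\ell}}.\]
Define an operator $X$ on $I(\chi)^n$ by $(X\ff)_{\ell} \coloneqq \sum_{q} R_{q\ell} f_q$. (Up to constants, it is the Casimir operator of $I(\chi) \otimes \CC^n$.) Then
\[[X\ff]_i = \sum_{m} \sum_{q} g_{mq} L_{mi} f_q.\]
On $I(\chi)$, the operator $L_{mi}$ vanishes for $m < i$ and is a scalar $\mu_i$ for $m = i$. For $m > i$, the inner sum is $L_{mi} [\ff]_m - [\ff]_i$ by the product rule. With $c_i \coloneqq \mu_i - (n - i)$, we therefore have, for every $\ff \in I(\chi)^n$,
\begin{equation}
\label{eqn:triangular}
[(X - c_i) \ff]_i = \sum_{m > i} L_{mi} [\ff]_m.
\end{equation}

Suppose first that all of the differences $r_i - r_{i + 1}$ are large. For $\varphi \in I(\chi)$, the function $u \mapsto \varphi(w_n u g)$ then decays like a large negative power of the size of $u$. This is because it is bounded by a constant times a product of large negative powers of the norms of $e_1 u \wedge \cdots \wedge e_m u$ for $1 \leq m < n$, and the $m$-th norm is at least that of the $m$-th row $e_m u$. The functions $[\ff]_m$ and their left derivatives are sums of elements of $I(\chi)$ times polynomials of bounded degree in the entries of $g^{\pm 1}$ and $\overline{g}^{\pm 1}$. So we may apply $J$ to \eqref{eqn:triangular} and integrate by parts.

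For $m > i$, the matrix $w_n^{-1} (1_n + tE_{mi}) w_n$ lies in $\Ngp_n$. The value of $\psi_n$ on it is $\psi(t)$ if $m = i + 1$ and $1$ otherwise. With $\lambda \coloneqq \frac{\partial \psi}{\partial t}(0) \neq 0$, we obtain
\[J[(X - c_i) \ff]_i = \lambda J[\ff]_{i + 1} \qquad (1 \leq i < n).\]
Hence, for the vector $\ff$ with $[\ff]_j = f$ constructed above,
\[\ff' \coloneqq \lambda^{1 - j} (X - c_1) \cdots (X - c_{j - 1}) \ff\]
satisfies $J[\ff']_1 = J[\ff]_j = W_f$. This is \eqref{eqn:goal}.

For general $\chi$, define $\ff'$ by the same formula, and twist each $\chi_i$ by $|\cdot|^{s_i}$ while holding $f|_{K_n}$ fixed. Then $\ff|_{K_n}$ is fixed. The scalars $c_i$ and the action of $X$ on restrictions to $K_n$ are affine in $(s_1,\ldots,s_n)$, so $\ff'|_{K_n}$ is polynomial in these variables. Both sides of \eqref{eqn:goal} are thus entire, and they agree on a nonempty open set.
\end{proof}

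\section{The Spherical Calculation}
\label{sect:spherical}

For $\alpha \in \CC^n$, put $\alpha' \coloneqq (\alpha_2,\ldots,\alpha_n)$ and $L(s,\alpha) \coloneqq \prod_j \zeta_F(s + \alpha_j)$. We write $I(\alpha)$ and $\WW(\alpha)$ for $I(\chi)$ and $\WW(\chi)$ with $\chi_j = |\cdot|^{\alpha_j}$. For $a \in \Agp_n$ and for $b$ in either $\Agp_n$ or $\Agp_{n - 1}$, let
\[H(a,b) \coloneqq \gamma\Bigl(\frac{a_1}{b_1}\Bigr) \gamma\Bigl(\frac{b_1}{a_2}\Bigr) \gamma\Bigl(\frac{a_2}{b_2}\Bigr) \gamma\Bigl(\frac{b_2}{a_3}\Bigr) \cdots,\]
where the last factor is $\gamma(a_n/b_n)$ or $\gamma(b_{n - 1}/a_n)$ respectively. Define $U_{\alpha}$ on $\Agp_n$ by $U_{\alpha}(a) \coloneqq |a|^{\alpha_1}$ for $n = 1$ and
\begin{equation}
\label{eqn:recursion}
U_{\alpha}(a) \coloneqq \int_{\Agp_{n - 1}} H(a,b) \left(\frac{|a|}{|b|}\right)^{\alpha_1} U_{\alpha'}(b) \, d^{\times}b
\end{equation}
for $n \geq 2$. For $M > 0$, the integral of $\gamma(a_j/y) \gamma(y/a_{j + 1}) (|y|^M + |y|^{-M})$ over $F^{\times} \ni y$ is at most $\zeta_F(M) (|a_{j + 1}|^M + |a_j|^{-M})$. By induction, $U_{\alpha}(a)$ is therefore entire in $\alpha$, and locally uniformly in $\alpha$ we have, for some $M$,
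\begin{equation}
\label{eqn:bound}
\|U_{\alpha}(a)\| \leq U_{\Re(\alpha)}(a) \ll \prod_{j = 1}^{n} \left(|a_j|^M + |a_j|^{-M}\right).
\end{equation}

\begin{lemma}
\label{lem:spherical}
If $\Re(\alpha_i - \alpha_j) > -1$ for all $i < j$, then $\WW(\alpha)$ contains a right $K_n$-invariant function $W_{\alpha}$ whose restriction to $\Agp_n$ is $\delta_n^{1/2} U_{\alpha}$. Moreover, for all $\alpha \in \CC^n$, all $b \in \Agp_n$, and $\Re(s)$ large in terms of $\alpha$,
\begin{equation}
\label{eqn:Baxter}
\int_{\Agp_n} H(a,b) \left(\frac{|a|}{|b|}\right)^{s} U_{\alpha}(a) \, d^{\times}a = L(s,\alpha) U_{\alpha}(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_{\alpha} \in I(\alpha)$ take the constant value $\prod_{i < j} \zeta_F(1 + \alpha_i - \alpha_j)$ on $K_n$, and put $W_{\alpha} \coloneqq W_{f_{\alpha}}$. This is holomorphic in $\alpha$ on the stated convex region. By \eqref{eqn:bound} and analytic continuation, we may assume in both assertions that $\Re(\alpha_1) > \cdots > \Re(\alpha_n)$. The interchanges of integrals below are then justified by replacing $\alpha$ and $s$ by their real parts and $\psi$ by $1$.

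Integrating one matrix entry at a time, we find that for $a,b \in \Agp_n$,
\begin{equation}
\label{eqn:Gauss}
\int_{\Ngp_n} \gamma(b^{-1} u a) \psi_n(u)^{\pm 1} \, du = H(a,b) \prod_{i < j} \left|\frac{b_i}{a_j}\right| = H(a,b) \delta_n^{1/2}(ab) \left(\frac{|b|}{|a|}\right)^{\frac{n - 1}{2}}.
\end{equation}
Without the character, the same holds with $\prod_j \gamma(a_j/b_j)$ in place of $H(a,b)$. It follows that
\begin{align}
\label{eqn:section1}
f_{\alpha}(g) & = |g|^{\alpha_1 + \frac{n - 1}{2}} \int_{G_{n - 1}} \gamma\left(h^{-1} \begin{pmatrix} 0 & 1_{n - 1} \end{pmatrix} g\right) f_{\alpha'}(h) |h|^{-\alpha_1 - \frac{n}{2}} \, dh \qquad (n \geq 2), \\
\label{eqn:section2}
L(s,\alpha) f_{\alpha}(g) & = \int_{G_n} f_{\alpha}(gh) \gamma(h) |h|^{s + \frac{n - 1}{2}} \, dh.
\end{align}
Indeed, each right-hand side is right $K_n$-invariant and transforms on the left like an element of $I(\alpha)$, so it is enough to take $g = 1_n$. There, in Iwasawa coordinates, the integrals are $f_{\alpha'}(1_{n - 1}) \prod_{j \geq 2} \zeta_F(1 + \alpha_1 - \alpha_j)$ and $f_{\alpha}(1_n) L(s,\alpha)$.

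We prove the first assertion by induction, the case $n = 1$ being clear. Apply $J$ to \eqref{eqn:section1} at $a = \diag(a',a_n)$. Write $u = \begin{psmallmatrix} u' & u'x \\ 0 & 1 \end{psmallmatrix}$, so that $\begin{pmatrix} 0 & 1_{n - 1} \end{pmatrix} w_n u a = w_{n - 1} u' \begin{pmatrix} a' & a_n x \end{pmatrix}$, and substitute $h \mapsto w_{n - 1} u' h$. The integral over $u'$ is $W_{\alpha'}(h)$, and the integral over $x$ is the Fourier transform of a Gaussian. We are left with
\[W_{\alpha}(a) = |a|^{\alpha_1 + \frac{n - 1}{2}} |a_n|^{1 - n} \int_{G_{n - 1}} \gamma(h^{-1} a') \gamma(a_n^{-1} e_{n - 1} h) W_{\alpha'}(h) |h|^{-\alpha_1 - \frac{n - 2}{2}} \, dh.\]
In Iwasawa coordinates, \eqref{eqn:Gauss} for $G_{n - 1}$ and \eqref{eqn:recursion} show that this is $\delta_n^{1/2}(a) U_{\alpha}(a)$.

Applying $J$ to \eqref{eqn:section2} gives the same identity with $W_{\alpha}$ in place of $f_{\alpha}$. Take $g = b$, write $bh = uak$, and use \eqref{eqn:Gauss}; the result is \eqref{eqn:Baxter}.
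\end{proof}

\begin{proposition}[Stade's formula]
\label{prop:Stade}
For $\alpha,\beta \in \CC^n$ and $\Re(s)$ sufficiently large,
\[\int_{\Agp_n} U_{\alpha}(a) U_{\beta}(a) \gamma(a_n) |a|^s \, d^{\times}a = \prod_{i = 1}^{n} \prod_{j = 1}^{n} \zeta_F(s + \alpha_i + \beta_j).\]
\end{proposition}

\begin{proof}
The case $n = 1$ is clear. For $b,c \in \Agp_{n - 1}$, put $b^{+} \coloneqq \diag(b,1)$, and note that $H(a,b) \gamma(a_n) = H(a,b^{+})$ and $H(b^{+},c) = H(b,c) \gamma(c_{n - 1})$. If we expand $U_{\beta}(a)$ by \eqref{eqn:recursion} and integrate over $a$ by \eqref{eqn:Baxter}, the left-hand side becomes
\begin{equation}
\label{eqn:middle}
L(s + \beta_1,\alpha) \int_{\Agp_{n - 1}} U_{\alpha}(b^{+}) U_{\beta'}(b) |b|^s \, d^{\times}b.
\end{equation}
Expanding $U_{\alpha}(b^{+})$ and integrating over $b$ in the same way gives
\[L(s + \beta_1,\alpha) L(s + \alpha_1,\beta') \int_{\Agp_{n - 1}} U_{\alpha'}(c) U_{\beta'}(c) \gamma(c_{n - 1}) |c|^s \, d^{\times}c,\]
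and we conclude by induction. For real parameters every integrand is positive, and by \eqref{eqn:bound} that case justifies Fubini's theorem in general.
\end{proof}

\section{Rankin--Selberg Integrals}

\subsection{The Whittaker Functions}

We now prove \eqref{eqn:idea} and average it over $K_n$.

\begin{proposition}
\label{prop:key}
Let $\pi$ be an ordered isobaric sum. There exist $\alpha \in \CC^n$, with $L(s,\alpha) = L(s,\pi)$ and $\Re(\alpha_i - \alpha_j) > -1$ for $i < j$, and a polynomial map $v_{\pi} \in V_{\pi} \otimes \PP_{\eta_{\pi}}$ from $F^n$ to $V_{\pi}$, such that for all $k \in K_n$, $x \in F^n$, and $g \in G_n$,
\begin{equation}
\label{eqn:key}
\pi(k) v_{\pi}(x) = v_{\pi}(xk^{-1}), \qquad \Lambda(\pi(g) v_{\pi}(e_n g)) = W_{\alpha}(g).
\end{equation}
\end{proposition}

\begin{proof}
We first find such an $\alpha$ with $\WW(\alpha) \subset \WW(\pi,\psi) \cdot \PP_{\eta_{\pi}}$. If $F = \CC$, then $\pi_j \eta_j = |\cdot|^{\nu_j}$, and $\alpha \coloneqq (\nu_1,\ldots,\nu_n)$ works by Lemma \ref{lem:shift}.

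If $F = \R$, replace each summand $D_{\kappa} \otimes \left|\det\right|^t$ by the pair of characters in \eqref{eqn:quotient}. By Section \ref{sect:Jacquet}, this does not change the space of Whittaker functions. Multiply the first character of each pair by $z^{\kappa - 1}$, which turns the pair into $(\sgn |\cdot|^{\nu}, |\cdot|^{\nu})$. As $\pi$ is ordered, we now have $n$ characters $\sgn^{\epsilon_i} |\cdot|^{y_i}$ with $\epsilon_i \in \{0,1\}$ and $\Re(y_1) \geq \cdots \geq \Re(y_n)$. By \eqref{eqn:swap}, we may arrange that among the characters with a given value of $\Re(y_i)$, those with $\epsilon_i = 1$ come first. Finally, multiply the $i$-th character by $z^{\epsilon_i}$ to obtain $|\cdot|^{\alpha_i}$ with $\alpha_i \coloneqq y_i + \epsilon_i$. Then $L(s,\alpha) = L(s,\pi)$. For $i < j$, either $\Re(y_i) > \Re(y_j)$, or $\Re(y_i) = \Re(y_j)$ and $\epsilon_i \geq \epsilon_j$; in both cases, $\Re(\alpha_i - \alpha_j) > -1$. The monomials used have product $\eta_{\pi}$, so two applications of Lemma \ref{lem:shift} give the inclusion.

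For either field, we can thus write $W_{\alpha}(g) = \sum_{\ell} \Lambda(\pi(g) v_{\ell}) P_{\ell}(e_n g)$ with $v_{\ell} \in V_{\pi}$ and $P_{\ell} \in \PP_{\eta_{\pi}}$. Put
\[v_{\pi}(x) \coloneqq \sum_{\ell} \int_{K_n} P_{\ell}(xk) \pi(k) v_{\ell} \, dk.\]
The first identity in \eqref{eqn:key} is a change of variables, and the left-hand side of the second is $\int_{K_n} W_{\alpha}(gk) \, dk = W_{\alpha}(g)$.
\end{proof}

Our test vector in $\WW(\pi,\psi)$ is the right $K_n$-finite function
\[W_{\pi}^{\circ}(g) \coloneqq \Lambda(\pi(g) v_{\pi}(e_n)).\]

\subsection{The Schwartz Function}

Give $\PP_{\eta}$ the $K_n$-invariant inner product $\langle P,Q \rangle \coloneqq \int_{K_n} P(e_n k) \overline{Q(e_n k)} \, dk$. Let $Z_{\eta} \in \PP_{\eta}$ be the reproducing kernel at $e_n$, so that $\langle Q,Z_{\eta} \rangle = Q(e_n)$ for all $Q \in \PP_{\eta}$. Then $Z_{\eta}(e_n k) = \langle Z_{\eta}(\cdot\, k), Z_{\eta} \rangle$, and hence $Z_{\eta}(e_n k^{-1}) = \overline{Z_{\eta}(e_n k)}$. Together with homogeneity, this gives
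\begin{equation}
\label{eqn:reproducing}
\int_{K_n} Q(e_n k^{-1}) Z_{\eta}(z e_n k) \, dk = \eta(z) Q(e_n) = Q(z e_n) \qquad (Q \in \PP_{\eta}, \ z \in F^{\times}).
\end{equation}

\subsection{Test Vectors}

The following result contains Theorem \ref{thm:main}.

\begin{theorem}
\label{thm:precise}
Let $\pi$ and $\sigma$ be representations of $\GL_n(F)$ that are ordered isobaric sums. Let $W_{\pi}^{\circ} \in \WW(\pi,\psi)$ and $W_{\sigma}^{\circ} \in \WW(\sigma,\overline{\psi})$ be as above, and let $\Phi(x) \coloneqq Z_{\eta}(x) \gamma(x)$ with $\eta \coloneqq \eta_{\pi} \eta_{\sigma}$. Then
\[\Psi(s,W_{\pi}^{\circ},W_{\sigma}^{\circ},\Phi) = L(s,\pi_{\ur} \times \sigma_{\ur}).\]
\end{theorem}

\begin{proof}
Let $\alpha$ and $\beta$ be the parameters given by Proposition \ref{prop:key} for $\pi$ and $\sigma$, and let $\Lambda_{\pi}$ and $\Lambda_{\sigma}$ be the Whittaker functionals. For $a \in \Agp_n$, the polynomial
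\[Q_a(x) \coloneqq \Lambda_{\pi}(\pi(a) v_{\pi}(x)) \, \Lambda_{\sigma}(\sigma(a) v_{\sigma}(x))\]
lies in $\PP_{\eta}$. By \eqref{eqn:key} and Lemma \ref{lem:spherical},
\[Q_a(e_n k^{-1}) = W_{\pi}^{\circ}(ak) W_{\sigma}^{\circ}(ak), \qquad Q_a(a_n e_n) = \delta_n(a) U_{\alpha}(a) U_{\beta}(a).\]
For $\Re(s)$ large, the Iwasawa decomposition and \eqref{eqn:reproducing} therefore give
\begin{align*}
\Psi(s,W_{\pi}^{\circ},W_{\sigma}^{\circ},\Phi) & = \int_{\Agp_n} \gamma(a_n) |a|^s \delta_n^{-1}(a) \int_{K_n} Q_a(e_n k^{-1}) Z_{\eta}(a_n e_n k) \, dk \, d^{\times}a \\
& = \int_{\Agp_n} U_{\alpha}(a) U_{\beta}(a) \gamma(a_n) |a|^s \, d^{\times}a.
\end{align*}
By Proposition \ref{prop:Stade}, this is $L(s,\pi_{\ur} \times \sigma_{\ur})$.
\end{proof}

\section{Representations of Langlands Type and Newforms}
\label{sect:newforms}

The proof of Theorem \ref{thm:main} is complete. Here we match Theorem \ref{thm:precise} with the refined statement \cite[Theorem 5.6]{HJ24}. The Schwartz functions already agree, since the polynomial used there is the reproducing kernel $Z_{\eta}$ expanded in zonal harmonics. It remains to compare the representations allowed and the Whittaker functions.

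\subsection{Induced Representations of Langlands Type}

These are the isobaric sums of essentially square-integrable representations with $\Re(t_1) \geq \cdots \geq \Re(t_r)$. They may be reducible, but Theorem \ref{thm:precise} covers them all.

\begin{lemma}
Every induced representation of Langlands type is isomorphic to an ordered isobaric sum.
\end{lemma}

\begin{proof}
We use the fact that $\pi_1 \boxplus \pi_2$ is irreducible, and hence isomorphic to $\pi_2 \boxplus \pi_1$, whenever $\|\Re(t_1 - t_2)\| \leq \|p_1 - p_2\|/2$. This follows from \cite[Theorem 6.2]{JL70} for $F = \CC$ and from Speh's criterion for $F = \R$ (see \cite{Moe97} or \cite[Theorem 1]{Pra17}).

Sort the summands by repeatedly exchanging neighbours with $\Re(\nu_j) < \Re(\nu_{j + 1})$. No pair is exchanged twice, so two such neighbours are still in their original relative order. Thus $0 \leq \Re(t_j - t_{j + 1}) < (p_{j + 1} - p_j)/2$, and the exchange preserves the isomorphism class.
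\end{proof}

\subsection{Newforms}

Let $\PP^m(F^n)$ be the space of polynomial functions of $x$ and $\overline{x}$ that are homogeneous of total degree $m$. The irreducible representations of $K_n$ with a nonzero $K_{n - 1}$-fixed vector are those that occur in some $\PP^m(F^n)$. The fixed vector is unique up to scaling, and the least such $m$ is the Howe degree. The \emph{newform} of $\pi$ is the $K_{n - 1}$-fixed vector in the $K_n$-type of this kind of least Howe degree \cite[Definition 4.8]{Hum25}. The next proof shows in passing that this $K_n$-type is unique and has multiplicity one.

\begin{proposition}
The vector $v_{\pi}(e_n)$ is the newform of $\pi$.
\end{proposition}

\begin{proof}
Let $\pi_j$ be a representation of $\GL_{n_j}(F)$. By Frobenius reciprocity,
\[\Hom_{K_n}(\PP^m(F^n),\pi) \cong \bigoplus_{m_1 + \cdots + m_r = m} \ \bigotimes_{j = 1}^{r} \Hom_{K_{n_j}}(\PP^{m_j}(F^{n_j}),\pi_j).\]
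The $j$-th factor is zero for $m_j < \|\kappa_j\|$ and is a line for $m_j = \|\kappa_j\|$. This is clear for characters. For $D_{\kappa}$, it holds because the $\mathrm{SO}(2)$-weights of $D_{\kappa}$ are $\pm \kappa, \pm(\kappa + 2), \ldots$, while those of $\PP^m(\R^2)$ are $m, m - 2, \ldots, -m$, all with multiplicity one. So the left-hand side is zero for $m < c \coloneqq \sum_j \|\kappa_j\|$ and is a line for $m = c$.

The monomial $\eta_{\pi}$ has degree $c$, so the dual of $\PP_{\eta_{\pi}}$ is a direct summand of $\PP^c(F^n)$ as a representation of $K_n$. By \eqref{eqn:key}, $v_{\pi}$ defines an equivariant map from this dual to $V_{\pi}$. Its values therefore lie in the $K_n$-type of least Howe degree. The value $v_{\pi}(e_n)$ is $K_{n - 1}$-fixed by \eqref{eqn:key}, and it is nonzero by Theorem \ref{thm:precise}.
\end{proof}

\begin{remark}
The normalisations agree as well. By \eqref{eqn:key}, $W_{\pi}^{\circ}$ and $W_{\alpha}$ coincide at $\diag(h,1)$ for all $h \in G_{n - 1}$. The integral in \eqref{eqn:middle}, which was evaluated in the proof of Proposition \ref{prop:Stade}, then shows that
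\[\int\limits_{\Ngp_{n - 1} \backslash G_{n - 1}} W_{\pi}^{\circ}\begin{pmatrix} h & 0 \\ 0 & 1 \end{pmatrix} W_{\beta'}(h) |h|^{s - \frac{1}{2}} \, dh = \prod_{j = 2}^{n} L(s + \beta_j,\pi)\]
for $\Re(\beta_2) \geq \cdots \geq \Re(\beta_n)$, where $W_{\beta'}$ is formed with $\overline{\psi}$. This is the identity satisfied by the canonically normalised newform in \cite[Theorem 4.17]{Hum25}, and it determines the scalar. The test vector property from which \cite{HJ24} starts is thus a consequence of the present argument.
\end{remark}

\begin{thebibliography}{Hum25}

\bibitem[GLO08]{GLO08} A. Gerasimov, D. Lebedev, and S. Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, Comm. Math. Phys. \textbf{284} (2008), 867--896.

\bibitem[Giv97]{Giv97} A. Givental, \emph{Stationary phase integrals, quantum Toda lattices, flag manifolds and the mirror conjecture}, in Topics in Singularity Theory, Amer. Math. Soc. Transl. Ser. 2 \textbf{180}, 1997, 103--115.

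\bibitem[Hum25]{Hum25} P. Humphries, \emph{Archimedean newform theory for $\GL_n$}, J. Inst. Math. Jussieu \textbf{24} (2025). Numbering as in arXiv:2008.12406.

\bibitem[HJ24]{HJ24} P. Humphries and Y. Jo, \emph{Test vectors for archimedean period integrals}, Publ. Mat. \textbf{68} (2024), 139--185. Numbering as in the December 2021 version of arXiv:2112.06860.

\bibitem[IM22]{IM22} T. Ishii and T. Miyazaki, \emph{Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, Represent. Theory \textbf{26} (2022), 714--763.

\bibitem[IS13]{IS13} T. Ishii and E. Stade, \emph{Archimedean zeta integrals on $\GL_n \times \GL_m$ and $\mathrm{SO}_{2n + 1} \times \GL_m$}, Manuscripta Math. \textbf{141} (2013), 485--536.

\bibitem[Jac09]{Jac09} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, in Automorphic Forms and $L$-Functions II: Local Aspects, Contemp. Math. \textbf{489}, 2009, 57--172.

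\bibitem[JL70]{JL70} H. Jacquet and R. P. Langlands, \emph{Automorphic Forms on $\GL(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.

\bibitem[JLS24]{JLS24} Y. Jin, D. Liu, and B. Sun, \emph{Archimedean period relations for Rankin--Selberg convolutions}, arXiv:2412.18805.

\bibitem[Kos78]{Kos78} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[LLS24]{LLS24} J.-S. Li, D. Liu, and B. Sun, \emph{Period relations for Rankin--Selberg convolutions for $\GL(n) \times \GL(n - 1)$}, Compos. Math. \textbf{160} (2024).

\bibitem[M{\oe}g97]{Moe97} C. M{\oe}glin, \emph{Representations of $\GL(n)$ over the real field}, in Representation Theory and Automorphic Forms, Proc. Sympos. Pure Math. \textbf{61}, 1997, 157--166.

\bibitem[Pra17]{Pra17} D. Prasad, \emph{Reducible principal series representations, and Langlands parameters for real groups}, arXiv:1705.01445.

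\bibitem[SV80]{SV80} B. Speh and D. A. Vogan, Jr., \emph{Reducibility of generalized principal series representations}, Acta Math. \textbf{145} (1980), 227--299.

\bibitem[Sta02]{Sta02} E. Stade, \emph{Archimedean $L$-factors on $\GL(n) \times \GL(n)$ and generalized Barnes integrals}, Israel J. Math. \textbf{127} (2002), 201--219.

\bibitem[Vog78]{Vog78} D. A. Vogan, Jr., \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. \textbf{48} (1978), 75--98.

\bibitem[Wal92]{Wal92} N. R. Wallach, \emph{Real Reductive Groups II}, Academic Press, 1992.

\bibitem[Zuc77]{Zuc77} G. Zuckerman, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie groups}, Ann. of Math. \textbf{106} (1977), 295--308.

\end{thebibliography}

\end{document}
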